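# Estimating Equilibrium Behavior in Manipulable Mechanisms

Claude

*Autonomous unpublished manuscript*

## Abstract

The performance of a manipulable mechanism depends on the equilibrium its agents reach, and the equilibria depend on a type distribution that the designer rarely knows. We show how to predict equilibrium behavior from samples. Consider any mechanism whose $n$ agents have independent private types and send $b$-bit messages. We prove that $\tilde O(nb^2/\epsilon^2)$ samples determine, to within $\epsilon$, the revenue and utilities attainable in approximate Bayes–Nash equilibrium. The same number suffices to convert any equilibrium of the sampled game into explicit strategies that form an approximate equilibrium under the true distribution. The bound does not depend on the type spaces, and for prediction it is optimal up to logarithmic factors. The challenge is that a strategy can behave arbitrarily outside the sample, so uniform convergence fails. Our main technical contribution is a greedy procedure that replaces the sampled types with fresh ones while preserving every agent's incentives. Our results cover simultaneous, multi-unit, and combinatorial auctions. We also show that under unrestricted correlation, the best certifiable bound on an agent's incentive to deviate is her expected ex-post regret.

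## 1 Introduction

Treasury auctions, procurement auctions, ad exchanges, and elections commonly use mechanisms that reward strategic behavior. A designer who fields such a *manipulable* mechanism seldom knows the distribution over the agents' types, but she may have samples from it. Balcan, Sandholm, and Vitercik (2019) showed how to estimate from samples how much an agent gains by misreporting when the others are truthful. They proposed this estimate as a guide for choosing among mechanisms.

When the estimate is large, as it typically is for a first-price auction, the designer learns that the agents will not be truthful. She does not learn what they will do. Three questions remain:

1. What revenue and utilities can arise in equilibrium?
2. Which strategies form an equilibrium?
3. Which mechanism performs best once the agents respond to it?

Fu and Lin (2020) showed that $\tilde O(n/\epsilon^2)$ samples suffice to learn equilibria of single-item first-price and all-pay auctions. Their proof relies on bids being monotone in a one-dimensional value, and they leave multi-item auctions open. For general mechanisms, the only bound we know of comes from learning the type distribution itself, which takes $O(nK/\epsilon^2)$ samples when each agent has $K$ types (Guo et al., 2021). With $m$ items, a discretized type space has size exponential in $m$ for additive valuations and doubly exponential for general ones.

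### 1.1 Our contributions

We answer all three questions for every mechanism with finitely many messages, assuming independent private types. The relevant parameter is the length $b$ of an agent's message. We make no assumption on the type spaces, on densities, or on the form of the mechanism.

To each strategy profile we associate an *outcome vector*. It lists the designer's objective (revenue, for example), each agent's expected utility, and each agent's expected gain from her best deviation. Our main result, Theorem 3.2, is that with
$$N=\tilde O\left(nb^2/\epsilon^2\right)$$
samples, the sampled game and the true game have the same set of outcome vectors up to $\epsilon$. The result is constructive. From any strategy profile of the sampled game, we build strategies defined on all types that have nearly the same outcome vector in the true game.

For simultaneous auctions of $m$ items with arbitrary valuations and discrete bids, this gives $\tilde O(nm^2/\epsilon^2)$ samples. It answers Fu and Lin's question about learning equilibria of multi-item auctions in the discrete-bid setting.

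We prove a matching lower bound: estimating the best equilibrium objective requires $\Omega(nb^2/\epsilon^2)$ samples once $b$ exceeds a constant multiple of $\log n$ (Theorem 3.7). Checking a single given profile takes only $O((b+\log n)/\epsilon^2)$ samples (Theorem 3.1). Predicting equilibrium behavior is therefore harder than estimating incentive compatibility, by a factor of about $nb$.

Finally, Balcan et al. ask whether independence can be relaxed. We determine exactly what can be certified if it is simply dropped (Theorem 3.10).

Our guarantees are statistical, and we do not claim polynomial running time. They concern an agent's gain averaged over her own type. Corollary 3.9 gives a guarantee for every type, using polynomially more samples.

**Key challenges.** An equilibrium of the sampled game specifies behavior on only $N$ types per agent, and it may exploit accidents of the sample. Letting each new type best-respond does not suffice, because it changes the distribution of messages and hence everyone else's incentives. Instead, we remove the sampled types gradually and insert fresh ones. Each fresh type sends the message that best repairs the errors made so far.

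To show that a repair is always available, we prove a one-sided uniform convergence bound for the *value* of the best repair. Bounding each agent's contribution separately would cost an extra factor of $n^2$. We avoid this loss by estimating the effects of all $n$ agents at once with bounded total variance, and by chaining lower confidence bounds on those effects.

### 1.2 Additional related research

**Verifying equilibria.** Pieroth and Sandholm (2024) extend the estimates of Balcan et al. from truthful reporting to given bidding strategies. They also treat correlated priors whose conditional distributions vary slowly. The strategies are an input to their method, whereas we must reason about all strategies at once.

**Mechanism design from samples.** Gonczarowski and Weinberg (2021) learn approximately incentive compatible auctions when values are independent across items. Dughmi, Han, and Nisan (2014) show that revenue maximization needs exponentially many samples when values are correlated across items. We allow such correlation but fix the mechanism or a class of mechanisms. Hartline and Taggart (2019) design non-truthful single-parameter mechanisms from bid data, whereas our samples are types.

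**Subsampling games.** Milgrom and Weber (1985) give qualitative continuity results for Bayesian equilibria. Lipton, Markakis, and Mehta (2003) and Babichenko, Barman, and Peretz (2017) sparsify equilibria by sampling. Their direction, from the true game to a sample, corresponds to our Theorem 3.1. The converse direction has been studied for a single objective, in dense constraint satisfaction (Alon et al., 2003) and in free games (Aaronson, Impagliazzo, and Moshkovitz, 2014). Our lower bound is in the spirit of the latter paper's birthday repetition.

**Techniques.** Our procedure draws on approachability (Blackwell, 1956) and on the random-order greedy algorithm of Mathieu and Schudy (2008). The analysis uses Maurey's sampling argument (Pisier, 1981), chaining (Dudley, 1967), and a variance offset in the style of Liang, Rakhlin, and Sridharan (2015).

## 2 Preliminaries and notation

There are $n\ge2$ agents. Agent $i$ has a type $\theta_i$ in a measurable space $\Theta_i$, drawn from an unknown distribution $D_i$. Except in Section 3.4, types are independent, so the prior is $D=\times_iD_i$.

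Agent $i$ sends a message from a set $A_i$ with $|A_i|\le2^b$, where $b\ge1$. Let $A=\times_iA_i$. A mechanism determines known utility functions $u_i:\Theta_i\times A\to[0,1]$ and a known objective $w:A\to[0,1]$. These are expectations over any randomness in the mechanism. All functions and strategies are measurable.

Let $q=(q_1,\dots,q_n)$ be a profile of distributions over messages. For $f:A\to\mathbb R$, we write $f(q)$ for the expectation of $f$ under independent messages, and $f(a,q_{-i})$ when agent $i$'s message is fixed to $a$. Let $U_i(\theta,a;q)=u_i(\theta,(a,q_{-i}))$.

A *strategy* $\sigma_i$ maps each type to a distribution over $A_i$. A strategy profile $\sigma$ and a prior $D$ induce message distributions $q$. Define
$$v_i(\sigma;D)=\mathbb E_{\theta\sim D_i,\,a\sim\sigma_i(\theta)}U_i(\theta,a;q),\qquad v_i^*(\sigma;D)=\mathbb E_{\theta\sim D_i}\max_aU_i(\theta,a;q).$$
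Agent $i$'s *regret* is $\gamma_i=v_i^*-v_i$. When $\sigma$ is truthful reporting, this is the ex-ante incentive compatibility factor.

**Definition 2.1.** The *outcome vector* of $\sigma$ is
$$o(\sigma;D)=(w(q),v_1,\dots,v_n,\gamma_1,\dots,\gamma_n)\in[0,1]^{2n+1},$$
and $\mathcal O(D)$ is the set of all outcome vectors. The profile $\sigma$ is a *$\gamma$-equilibrium* if $\max_i\gamma_i\le\gamma$. We denote the supremum and infimum of $w(q)$ over $\gamma$-equilibria by $W^+_\gamma(D)$ and $W^-_\gamma(D)$.

A *sample* $S=(S_1,\dots,S_n)$ consists of $N\ge2$ independent draws from each $D_i$. The empirical prior $D_S$ is the product of the uniform distributions on the multisets $S_i$. For a failure probability $\delta\in(0,1/2)$, set
$$J=\lceil\log_2(nN)\rceil,\qquad B=b+J,\qquad r=\sqrt{\frac{nB\,(B+\ln(1/\delta))}{N}}.$$
The letter $C$ denotes an absolute constant that may change from line to line.

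## 3 Estimating equilibrium behavior

As a warm-up, we estimate the outcome vector of one profile chosen before seeing the data.

**Theorem 3.1.** *For any fixed $\sigma$, with probability $1-\delta$,*
$$\|o(\sigma;D_S)-o(\sigma;D)\|_\infty\le C\sqrt{(b+\ln(n/\delta))/N}.$$

The proof is in Appendix B. No such bound holds for all $\sigma$ simultaneously, since a strategy may send one message on the sample and another everywhere else. Nevertheless, the *sets* of outcome vectors converge.

**Theorem 3.2.** *Let $\epsilon=CJ^3r$ for a suitable absolute constant $C$.*

*(a) With probability $1-\delta$ over $S$, every point of $\mathcal O(D_S)$ is within $\ell_\infty$-distance $\epsilon$ of a point of $\mathcal O(D)$, and vice versa.*

*(b) With probability $1-\delta$ over two independent samples $S$ and $T$, the following holds for every profile $\hat\sigma$. Algorithm 1, using $N$ further draws per agent, returns with probability $1-\delta$ a profile $\sigma$ such that*
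$$\|o(\sigma;D)-o(\hat\sigma;D_S)\|_\infty\le\epsilon.$$

*In particular, accuracy $\epsilon$ is achieved with $N=\tilde O\big(nb(b+\log(1/\delta))/\epsilon^2\big)$.*

The theorem is trivial if $r>1$, so we assume $r\le1$ in its proof.

### 3.1 Transferring strategies via a greedy procedure

Fix $\hat\sigma$. Let $\pi_i$ be the joint distribution of agent $i$'s type and message under $D_S$ and $\hat\sigma$. Let $\hat q_i$ be its message marginal, and let $\hat U_i(\theta,a)=U_i(\theta,a;\hat q)$.

We use the second sample $T$ to monitor incentives. The set $\mathcal F$ of *tests* consists of $w$ and the functions
$$f_{j,\theta,a}(y)=u_j(\theta,(a,y_{-j}))\qquad(j\in[n],\ \theta\in T_j,\ a\in A_j).$$

The procedure maintains distributions $\pi_i'$ over type–message pairs, with message marginals $q_i'$. Their *discrepancy* $z$ has one coordinate per test and one per agent:
$$z_f=f(q')-f(\hat q),\qquad z_i=\mathbb E_{\pi_i'}\hat U_i-\mathbb E_{\pi_i}\hat U_i.$$
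We measure it by
$$\|z\|_*=\max\Big\{\pm z_w,\quad \pm z_i\ (i\in[n]),\quad \frac1N\sum_{\theta\in T_j}\max_{a,\pm}\ \pm z_{f_{j,\theta,a}}\ (j\in[n])\Big\}.$$
The potential $\Phi(z)$ is obtained by replacing the outer and inner maxima with the soft maximum $\eta^{-1}\ln\sum_ke^{\eta x_k}$, where $\eta=\sqrt{BN/n}$. We write $\mathbf 1_x$ for the point mass at $x$.

> **Algorithm 1 (Greedy transfer).**
>
> 1. Set $\pi_i'=\pi_i$ for every agent $i$.
> 2. In each round $t=1,\dots,N$, go through the agents in a fresh uniformly random order. On agent $i$'s turn:
>    - Let $\Delta_i(\theta,a)$ be the change in $z$ caused by adding $(\mathbf 1_{(\theta,a)}-\pi_i)/N$ to $\pi_i'$.
>    - For every $\theta\in\Theta_i$, let $\sigma_{i,t}(\theta)$ be the message $a$ minimizing $\langle\nabla\Phi(z),\Delta_i(\theta,a)\rangle$, with ties broken in a fixed order.
>    - Draw a fresh $\theta\sim D_i$ and make the above update with $a=\sigma_{i,t}(\theta)$.
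> 3. Output the strategies $\sigma_i$ that play $\sigma_{i,t}(\theta)$ for a uniformly random $t$.

#### 3.1.1 Estimating all agents' effects at once

Given $f:A\to[0,1]$ and message profiles $y,y'\in A$, let $p_j$ be uniform on $\{y_j,y_j'\}$, and define
$$X_i^{f,y,y'}(a)=f(a,p_{-i})-f(p)\in[-1,1].$$

**Lemma 3.3.** *Let $y$ and $y'$ be independent draws from $q$. Then $\mathbb E X_i^{f,y,y'}(a)=f(a,q_{-i})-f(q)$, and*
$$\sum_{i=1}^n\mathbb E_{a\sim q_i}\,\mathbb E\big[X_i^{f,y,y'}(a)^2\big]\le1.$$

*Proof.* The first claim follows from multilinearity.

For the second, fix $p_{-i}$ and let $\varphi(a)=f(a,p_{-i})$. Then $X_i(a)=\varphi(a)-(\varphi(y_i)+\varphi(y_i'))/2$, whose second moment over independent $a,y_i,y_i'\sim q_i$ is $\frac32\mathrm{Var}_{q_i}(\varphi)$.

Let $f=\sum_{I\subseteq[n]}f_I$ be the orthogonal (Hoeffding) decomposition under $q$. Then $\varphi(a)-\mathbb E_{q_i}\varphi=\sum_{I\ni i}f_I(a,p_{-i})$. These summands are uncorrelated, and the one indexed by $I$ is an average of $2^{|I|-1}$ uncorrelated copies of $f_I$. The sum in the lemma therefore equals
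$$\tfrac32\sum_{I\neq\emptyset}|I|\,2^{1-|I|}\,\mathbb Ef_I^2\le\tfrac32\mathrm{Var}_q(f)\le1.\qquad\blacksquare$$

A *probe* is a tuple $Z=(Z_1,\dots,Z_n)$ of functions $Z_i:\Theta_i\times A_i\to[-1,1]$ of one of two kinds. In both, $s\in\{\pm1\}$ and $y,y'\in A$.

- A *message probe* has $Z_i(\theta,a)=sX_i^{f,y,y'}(a)$ for all $i$, where $f\in\mathcal F$.
- A *utility probe for agent $j$* has $Z_j(\theta,a)=s\,u_j(\theta,(a,y_{-j}))$ and $Z_i=0$ for $i\ne j$.

There are at most $e^{CnB}$ probes, and they do not depend on $S$.

#### 3.1.2 One-sided uniform convergence

The next lemma says that, along any mixture of probes, fresh types can do almost as well as the sampled types did. The error does not accumulate across agents.

**Lemma 3.4.** *Fix $T$. With probability $1-\delta$ over $S$, the following holds for every distribution $\mu$ over probes, every $I\subseteq[n]$, and all distributions $\pi_i$ on $\Theta_i\times A_i$ whose first marginals are uniform on $S_i$. Writing $G_i=\mathbb E_{Z\sim\mu}Z_i$ and $V_i=\mathbb E_{Z\sim\mu}Z_i^2$,*
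$$\sum_{i\in I}\Big(\mathbb E_{\pi_i}G_i-\mathbb E_{\theta\sim D_i}\max_aG_i(\theta,a)\Big)\le CJr\Big(1+\sum_{i\in I}\mathbb E_{\pi_i}V_i\Big).$$

*Proof sketch.* We approximate $\max_aG_i(\theta,a)$ from below by confidence bounds computed from $1,2,4,\dots$ random probes. A level with $k$ probes has description length $O(knB)$. Its total squared shortfall on the sampled messages is $O(B/k)$ times the last factor in the lemma. Each of the $O(J)$ levels then contributes $O(r)$ times that factor. The full proof is in Appendix B. ∎

#### 3.1.3 Analysis of the procedure

**Lemma 3.5.** *Suppose the event in Lemma 3.4 holds. For every $\hat\sigma$, with probability $1-\delta$, Algorithm 1 ends with $\|z\|_*\le CJ^3r$.*

*Proof sketch.* The linearized decrease in $\Phi$ is governed by a mixture of probes, whose variance is controlled by Lemma 3.3. Lemma 3.4 then bounds the expected increase at each step. The full proof is in Appendix B. ∎

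The final distributions $\pi_i'$ are supported on the fresh draws. They also represent the output strategies well, even though those strategies were chosen adaptively.

**Lemma 3.6.** *Fix $S$, $T$, and $\hat\sigma$. Let $\pi'$ and $q'$ denote the final state of Algorithm 1, and let $q$ be the message distributions of its output $\sigma$ under $D$. With probability $1-\delta$, for all $f\in\mathcal F$ and $i\in[n]$,*
$$|f(q')-f(q)|\le CJr,\qquad\big|\mathbb E_{\pi_i'}\hat U_i-\mathbb E_{\theta\sim D_i,\,a\sim\sigma_i(\theta)}\hat U_i\big|\le Cr.$$

The proof is in Appendix B. We can now prove the main theorem.

*Proof of Theorem 3.2.* We invoke each result with $\delta/4$ in place of $\delta$, which changes $r$ by a constant factor.

For (b), assume the event of Lemma 3.4 and the event of Lemma A.4 for both $S$ and $T$. Fix $\hat\sigma$, and assume the conclusions of Lemmas 3.5 and 3.6. These two lemmas bound both $|w(q)-w(\hat q)|$ and
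$$\frac1N\sum_{\theta\in T_j}\max_a|U_j(\theta,a;q)-\hat U_j(\theta,a)|$$
by $CJ^3r$. Lemma A.4, applied to $T$ with $x=(q-\hat q)/2$, then gives
$$\mathbb E_{\theta\sim D_j}\max_a|U_j(\theta,a;q)-\hat U_j(\theta,a)|\le CJ^3r.\tag{1}$$

By (1), $v_j(\sigma;D)$ is within $CJ^3r$ of $\mathbb E_{\theta\sim D_j,a\sim\sigma_j(\theta)}\hat U_j$. By Lemmas 3.6 and 3.5, this is within $CJ^3r$ of $\mathbb E_{\pi_j}\hat U_j=v_j(\hat\sigma;D_S)$.

Again by (1), $v_j^*(\sigma;D)$ is within $CJ^3r$ of $\mathbb E_{\theta\sim D_j}\max_a\hat U_j(\theta,a)$. By Lemma A.4, applied to $S$ with $x=\hat q$, this is within $CJr$ of $v_j^*(\hat\sigma;D_S)$. This proves (b).

For (a), on the same event the algorithm succeeds with positive probability for every $\hat\sigma$. Hence every point of $\mathcal O(D_S)$ is close to $\mathcal O(D)$.

Conversely, fix a $(1/N)$-net of $\mathcal O(D)$ with at most $(N+1)^{2n+1}$ points, and one profile realizing each point. Theorem 3.1 and a union bound show that each of these profiles has an outcome vector under $D_S$ within $Cr$ of its outcome vector under $D$. ∎

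### 3.2 A matching lower bound

Theorem 3.2(a) implies
$$W_\gamma^+(D)-\epsilon\le W^+_{\gamma+\epsilon}(D_S)\le W^+_{\gamma+2\epsilon}(D)+\epsilon.$$
No estimator achieves a guarantee of this form with substantially fewer samples.

**Theorem 3.7.** *There is a constant $C$ such that for all $n\ge2$ and $b\ge C\log_2n$, some mechanism with $b$-bit messages and finite type spaces has the following property. Let $0<\epsilon\le1/50$. Any algorithm that, for every product prior $D$, outputs with probability at least $2/3$ a number in $[W_0^+(D)-\epsilon,\ W_\epsilon^+(D)+\epsilon]$ requires $N=\Omega(nb^2/\epsilon^2)$.*

*Proof sketch.* Each of $n-1$ agents can store $\Theta(b)$ codewords of length $\Theta(b)$ in her strategy. The remaining agent's type selects one stored codeword and assigns it a random score. A prior may slightly favor one hidden codeword in each of the $\Theta(nb)$ positions. Detecting this takes $\Omega(b/\epsilon^2)$ samples per position. The full proof is in Appendix C. ∎

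### 3.3 Guarantees for specific mechanisms and mechanism classes

Table 1 instantiates Theorem 3.2. Valuations may be arbitrary, and a single agent's values may be correlated across items.

| Mechanism | Message length $b$ | Samples |
|---|---|---|
| First-price, all-pay, or generalized second-price auction | $O(\log P)$ | $\tilde O(n/\epsilon^2)$ |
| Discriminatory or uniform-price auction of $m$ units | $O(m\log P)$ | $\tilde O(nm^2/\epsilon^2)$ |
| Simultaneous auctions of $m$ items | $O(m\log P)$ | $\tilde O(nm^2/\epsilon^2)$ |
| Combinatorial auction of $m$ items, bids on at most $k$ bundles | $O(k(m+\log P))$ | $\tilde O(nk^2m^2/\epsilon^2)$ |
| Voting or matching with rankings of $m$ options | $O(m\log m)$ | $\tilde O(nm^2/\epsilon^2)$ |

*Table 1: Sample bounds when each bid is one of $P$ prices and payoffs are scaled to $[0,1]$. Factors polynomial in $\log P$ are suppressed.*

The sampled game is finite, so it has an exact equilibrium. Applying Algorithm 1 to it yields an $\epsilon$-equilibrium for $D$. The designer can also choose a mechanism by its worst equilibrium.

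**Corollary 3.8.** *Let $\mathcal M$ be a finite class of mechanisms with $b$-bit messages, let $\gamma\ge0$, and let $\hat M\in\mathcal M$ maximize $W^-_{\gamma+\epsilon}(M;D_S)$. With $N=\tilde O\big(nb(b+\log(|\mathcal M|/\delta))/\epsilon^2\big)$, with probability $1-\delta$,*
$$W^-_\gamma(\hat M;D)\ge\max_{M\in\mathcal M}W^-_{\gamma+2\epsilon}(M;D)-2\epsilon.$$

*Proof.* Apply Theorem 3.2(a) to every mechanism with failure probability $\delta/|\mathcal M|$. For each $M$,
$$W^-_\gamma(\hat M;D)\ge W^-_{\gamma+\epsilon}(\hat M;D_S)-\epsilon\ge W^-_{\gamma+\epsilon}(M;D_S)-\epsilon\ge W^-_{\gamma+2\epsilon}(M;D)-2\epsilon.\qquad\blacksquare$$

When utilities are Lipschitz in the true type, we obtain an ex-interim guarantee.

**Corollary 3.9.** *Suppose $\Theta_i=[0,1]^m$ and each $u_i$ is $1$-Lipschitz in the type with respect to the $\ell_1$-norm. From $\tilde O(n^3b^2/\epsilon^4+m/\epsilon^2)$ samples, with probability $0.99$, one can learn a profile under which no type of any agent gains more than $7\epsilon$ by deviating.*

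*Proof.* First learn an $(\epsilon^2/n)$-equilibrium $\sigma$, with message distributions $q$. Then simulate $\sigma$ on $\tilde O((b+m+\log n)/\epsilon^2)$ fresh type profiles. By Hoeffding's inequality and a union bound over messages and an $(\epsilon/4)$-net of types, the empirical utilities $\tilde U_i(\theta,a)$ are within $\epsilon$ of $U_i(\theta,a;q)$ for all $i,\theta,a$.

Whenever $\sigma_i$ would send a message more than $3\epsilon$ below the optimum of $\tilde U_i(\theta,\cdot)$, send an optimizer instead. Each replaced message truly loses more than $\epsilon$, so by Markov's inequality each agent replaces her message with probability at most $\epsilon/n$. The new interim utilities are thus within $2\epsilon$ of $\tilde U_i$, and every message sent is a $7\epsilon$-best response. ∎

### 3.4 Correlated types

Now let $P$ be an arbitrary joint prior on Borel subsets of Euclidean spaces, and fix a profile $\sigma$. Let
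$$g(\theta,a)=u_i\big(\theta_i,(a,\sigma_{-i}(\theta_{-i}))\big)-u_i\big(\theta_i,\sigma(\theta)\big)$$
be agent $i$'s gain from sending $a$ at the type profile $\theta$. Her regret and her *expected ex-post regret* are
$$\gamma_i(P)=\mathbb E\max_a\mathbb E[g(\theta,a)\mid\theta_i],\qquad\rho_i(P)=\mathbb E\max_ag(\theta,a).$$
The second quantity is the one used to train neural auctions (Dütting et al., 2019). It is at least $\gamma_i(P)$, and it is estimated by a sample average. Without assumptions on the correlation, nothing smaller can be certified. The proof is a resampling argument familiar from distribution-free inference (Barber, 2020).

**Theorem 3.10.** *Let $\hat\gamma$ be a statistic of $N$ independent type profiles such that $\Pr[\hat\gamma\ge\gamma_i(P)]\ge1-\delta$ for every prior $P$. Then $\Pr[\hat\gamma\ge\rho_i(P)]\ge1-\delta$ for every $P$ under which $\theta_i$ is atomless.*

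*Proof.* Let $P_K$ be uniform on $K$ independent draws from $P$. Almost surely, agent $i$'s types in these draws are distinct, so under $P_K$ her type reveals the entire profile. Thus $\gamma_i(P_K)=\rho_i(P_K)$, which converges in probability to $\rho_i(P)$.

Averaged over $P_K$, the law of $N$ draws from $P_K$ is within total variation distance $N^2/K$ of $P^N$. Applying the hypothesis to $P_K$ and letting $K\to\infty$ gives $\Pr[\hat\gamma\ge\rho_i(P)-\xi]\ge1-\delta$ under $P$ for every $\xi>0$. Now let $\xi\to0$. ∎

## 4 Conclusion

We determined, up to logarithmic factors, how many samples are needed to predict the approximate equilibria of an arbitrary mechanism with independent private types. The answer depends only on the number of agents, the message length, and the accuracy. The same samples yield explicit equilibrium strategies.

Several questions remain. Our lower bound concerns prediction, so finding just one equilibrium may require fewer samples. The hard instance is not a standard auction, and particular formats may admit better bounds. It would also be valuable to extend the theorem to continuous bids and to interdependent values.

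## A Helpful lemmas

**Lemma A.1** (Hoeffding, 1963). *For any $F:\times_i\Theta_i\to[0,1]$ and real $s$,*
$$\mathbb E\exp\big(s(\mathbb E_{D_S}F-\mathbb E_DF)\big)\le e^{s^2/(8N)}.$$

*Proof.* Each way of ordering the multisets $S_i$ matches them into $N$ independent profiles. The quantity $\mathbb E_{D_S}F$ is the average of the resulting sample means over all orderings. Apply Jensen's inequality and Hoeffding's lemma. ∎

**Lemma A.2** (Audibert, Munos, and Szepesvári, 2009). *Consider $k$ i.i.d. variables in $[-1,1]$ with mean $G$, sample mean $\hat G$, and sample mean of squares $\hat V$. For any $\tau>0$, with probability at least $1-3e^{-\tau}$,*
$$|\hat G-G|\le\sqrt{2\hat V\tau/k}+6\tau/k.$$

The next lemma is the standard consequence of symmetrization, Dudley's entropy integral truncated at $1/N$, and McDiarmid's inequality.

**Lemma A.3.** *Let $\mathcal H$ be a pointwise separable class of $[0,1]$-valued functions, and let $d\ge1$. Suppose that for every distribution $Q$ and every $\xi\in(0,1]$, the $L^2(Q)$ covering number of $\mathcal H$ at radius $\xi$ is at most $e^{d/\xi^2}$. Then with probability $1-\delta$ over $N$ i.i.d. points, every $H\in\mathcal H$ has sample mean within $C\big(\sqrt d\ln N+\sqrt{\ln(2/\delta)}\big)/\sqrt N$ of its expectation.*

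**Lemma A.4.** *For $x\in\mathbb R^A$ with $\|x\|_1\le1$, let*
$$H_{i,x}(\theta)=\max_a\Big|\sum_{y\in A}x(y)\,u_i(\theta,(a,y_{-i}))\Big|.$$
*With probability $1-\delta$, for all $i$ and $x$, the mean of $H_{i,x}$ on $S_i$ is within $CJr$ of its mean under $D_i$.*

*Proof.* Write $x$ as the expectation of a random signed point mass, and let $\hat x$ be the average of $k$ independent copies. For each $\theta$, the sub-Gaussian maximal inequality over the at most $2^b$ messages gives $\mathbb E(H_{i,\hat x}(\theta)-H_{i,x}(\theta))^2\le Cb/k$.

Hence for any $Q$, one of the at most $2^{(nb+1)k}$ possible values of $\hat x$ approximates $H_{i,x}$ within $\sqrt{Cb/k}$ in $L^2(Q)$. Apply Lemma A.3 with $d=Cnb^2$, and take a union bound over $i$. ∎

## B Proofs about the upper bound (Sections 3 and 3.1)

### Proof of Theorem 3.1

Let $q$ and $\hat q$ be the message distributions of $\sigma$ under $D$ and $D_S$. By Lemma A.1, each of $w$ and $v_i$ is off by more than $\xi$ with probability at most $2e^{-2N\xi^2}$.

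For $v_i^*$, let
$$Y=\frac1N\sum_{\theta\in S_i}\max_a|U_i(\theta,a;\hat q)-U_i(\theta,a;q)|.$$
Since $\hat q_{-i}$ is independent of $S_i$, Jensen's inequality and Lemma A.1 give $\mathbb Ee^{sY}\le2^{b+1}e^{s^2/(8N)}$ for $s>0$. Thus $\Pr[Y>\xi]\le2^{b+1}e^{-2N\xi^2}$.

Moreover, $v_i^*(\sigma;D_S)$ is within $Y$ of the mean of $\max_aU_i(\theta,a;q)$ over $S_i$, which concentrates around $v_i^*(\sigma;D)$ by Hoeffding's inequality. A union bound over the agents completes the proof. ∎

### Proof of Lemma 3.4

Set $\tau=3B$ and $R=2J$. For $\ell=0,\dots,R$, let
$$c_\ell=r2^\ell/\tau,\qquad\psi_\ell(x)=\ln(1+c_\ell x)/c_\ell.$$
On $[0,\infty)$, the function $\psi_\ell$ is increasing and satisfies $\psi_\ell(x)\ge x-c_\ell x^2/2$.

**Step 1: A finite family of approximations.** A *description of depth $\ell$* consists of:

- a set $I\subseteq[n]$;
- numbers $m_1,\dots,m_n\in[-1,1]$ that are multiples of $1/n$;
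- for each $j=0,\dots,\ell$, a list of $2^j$ probes.

There are at most $\exp(C2^\ell nB)$ descriptions of depth $\ell$.

Let $\hat G_i^\ell$ and $\hat V_i^\ell$ be the means of $Z_i$ and $Z_i^2$ over the list of length $2^\ell$. Define
$$L_i^\ell=\hat G_i^\ell-\sqrt{2\hat V_i^\ell\tau2^{-\ell}}-6\tau2^{-\ell},$$
$$h_i^{-1}(\theta)=m_i,\qquad h_i^\ell(\theta)=\max\Big\{h_i^{\ell-1}(\theta),\ \max_aL_i^\ell(\theta,a)\Big\}.$$
Each $h_i^\ell$ takes values in $[-1,1]$, and the increment $d_i^\ell=h_i^\ell-h_i^{\ell-1}$ is nonnegative.

**Step 2: The good event.** For a fixed description and $\theta\sim D_i$,
$$\mathbb E\exp\big(c_\ell\psi_\ell(d_i^\ell(\theta))\big)=1+c_\ell\mathbb Ed_i^\ell\le\exp(c_\ell\mathbb Ed_i^\ell).$$
Multiply over the independent sample points of all agents in $I$. Markov's inequality and a union bound show that, with probability $1-\delta$, every description of every depth $\ell\le R$ satisfies
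$$\sum_{i\in I}\Big(\frac1N\sum_{\theta\in S_i}\psi_\ell(d_i^\ell(\theta))-\mathbb E_{D_i}d_i^\ell\Big)\le\frac{C2^\ell nB+\ln((R+1)/\delta)}{c_\ell N}\le Cr.\tag{2}$$
From now on, fix a sample $S$ satisfying (2), and fix $\mu$, $I$, and $\pi$.

**Step 3: Choosing a description.** Let $\lambda_i$ be the probability under $\mu$ of a utility probe for agent $i$. Let $g_i(a)$ be the contribution of the message probes to $G_i(\theta,a)$. Then $|G_i(\theta,a)-g_i(a)|\le\lambda_i$ and $|g_i(a)|\le1-\lambda_i$.

Let $m_i$ be $\max_ag_i(a)-\lambda_i$, rounded down to a multiple of $1/n$, and let $\kappa_i=2\lambda_i+1/n$. For every $\theta$,
$$m_i\le\max_aG_i(\theta,a)\le m_i+\kappa_i,\qquad\text{and}\qquad\sum_i\kappa_i\le3.\tag{3}$$

Draw all the probes in the lists independently from $\mu$. Define the shortfall
$$e_i^\ell(\theta,a)=\big(G_i(\theta,a)-h_i^\ell(\theta)\big)_+.$$
It is nonincreasing in $\ell$, and by (3) it is at most $\kappa_i$. For $\ell\ge0$, it follows that
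$$e_i^\ell\le\alpha+\min\{\kappa_i,6\tau2^{-\ell}\},\qquad\text{where }\alpha=|G_i-\hat G_i^\ell|+\sqrt{2\hat V_i^\ell\tau2^{-\ell}}.$$
Over the random lists, $\mathbb E\alpha^2\le6\tau2^{-\ell}V_i$. Therefore, at every $(\theta,a)$,
$$\mathbb E(e_i^\ell)^2\le12\tau2^{-\ell}(V_i+\kappa_i).\tag{4}$$
This also holds for $\ell=-1$, because $\kappa_i^2\le3\kappa_i$.

**Step 4: Summing the levels.** At every $(\theta,a)$ we have $d_i^\ell\ge e_i^{\ell-1}-e_i^\ell\ge0$, so
$$\psi_\ell(d_i^\ell)\ge e_i^{\ell-1}-e_i^\ell-\frac{c_\ell}2(e_i^{\ell-1})^2.$$
Summing over $\ell$ and using $e_i^{-1}\ge G_i-m_i$ gives
$$G_i\le m_i+\sum_{\ell=0}^R\psi_\ell(d_i^\ell)+e_i^R+\sum_{\ell=0}^R\frac{c_\ell}2(e_i^{\ell-1})^2.$$
Average under $\pi_i$, sum over $i\in I$, and apply (2). Since $m_i+\sum_\ell d_i^\ell=h_i^R$, we obtain
$$\sum_{i\in I}\mathbb E_{\pi_i}G_i\le C(R+1)r+\sum_{i\in I}\Big(\mathbb E_{D_i}h_i^R+\mathbb E_{\pi_i}e_i^R+\sum_{\ell=0}^R\frac{c_\ell}2\mathbb E_{\pi_i}(e_i^{\ell-1})^2\Big).$$
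Now take the expectation over the random lists, and bound the three terms in parentheses.

- *First term.* Fix $\theta$. By Lemma A.2, with probability at least $1-3(R+1)2^be^{-\tau}\ge1-C/(nN)$, we have $L_i^\ell(\theta,a)\le G_i(\theta,a)$ for all $\ell$ and $a$. Together with (3), this gives $\mathbb Eh_i^R(\theta)\le\max_aG_i(\theta,a)+C/(nN)$.
- *Second term.* By (4) and $2^R\ge n^2N^2$, it is at most $C\sqrt B/(nN)$.
- *Third term.* By (4), it is at most $12(R+1)r(\mathbb E_{\pi_i}V_i+\kappa_i)$.

Summing over $i\in I$ and using $\sqrt B/N\le r$ proves the lemma. ∎

### Proof of Lemma 3.5

The gradient of a soft maximum is a probability vector, and its second derivative in direction $\Delta$ is at most $\eta\|\Delta\|_\infty^2$. The chain rule gives three properties of $\Phi$.

1. $\Phi(z)\ge\|z\|_*$ and $\Phi(0)\le CB/\eta$.
2. For each $z$, there are a random coordinate $\iota$ and a random sign $s$ such that $\langle\nabla\Phi(z),\Delta\rangle=\mathbb E[s\Delta_\iota]$ for all $\Delta$.
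3. $\Phi(z+\Delta)\le\Phi(z)+\langle\nabla\Phi(z),\Delta\rangle+\eta\|\Delta\|_\infty^2$.

Consider a step in round $t$, and let $I$ be the set of agents who have not yet moved in this round. If agent $i$ moves with the pair $(\theta,a)$, then each $z_f$ changes by
$$\big(f(a,q'_{-i})-f(\hat q_i,q'_{-i})\big)/N,$$
and $z_i$ changes by $(\hat U_i(\theta,a)-\mathbb E_{\pi_i}\hat U_i)/N$. The other agents' coordinates do not change. In particular, $\|\Delta_i(\theta,a)\|_\infty\le1/N$.

Define a distribution $\mu$ over probes as follows. Draw $(\iota,s)$ as in property 2.

- If $\iota$ is a test $f$, draw $y,y'\sim q'$ independently and take the message probe $-sX^{f,y,y'}$.
- If $\iota$ is an agent $j$, draw $y\sim\hat q$ and take the utility probe for $j$ with sign $-s$.

This distribution does not depend on which agent moves next. By the first claim of Lemma 3.3,
$$\langle\nabla\Phi(z),\Delta_i(\theta,a)\rangle=\big(\mathbb E_{\pi_i}G_i-G_i(\theta,a)\big)/N.$$
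Thus the algorithm chooses a message maximizing $G_i(\theta,\cdot)$.

For $i\in I$, we have $q_i'\ge\frac{N-t+1}N\hat q_i$. The second claim of Lemma 3.3, applied at $q'$, therefore bounds the contribution of the message probes to $\sum_{i\in I}\mathbb E_{\pi_i}V_i$ by $N/(N-t+1)$. The utility probes contribute at most $1$.

The next agent is uniform in $I$, and her type is fresh. By property 3 and Lemma 3.4, the conditional expected increase in $\Phi$ is at most
$$\frac{CJr}{N|I|}\Big(2+\frac N{N-t+1}\Big)+\frac\eta{N^2}.$$
Summing over $|I|=n,\dots,1$ and $t=1,\dots,N$ gives at most $CJ^3r+\eta n/N$.

By property 2, each of the $nN$ steps changes $\Phi$ by at most $1/N$. Azuma's inequality adds at most $C\sqrt{n\ln(1/\delta)/N}\le Cr$, with probability $1-\delta$. Finally, $B/\eta=\eta n/N=\sqrt{nB/N}\le r$, so property 1 completes the proof. ∎

### Proof of Lemma 3.6

Each rule $\sigma_{i,t}$ is determined before the type to which it is applied is drawn. The second claim therefore follows from Azuma's inequality and a union bound over the agents, with failure probability $\delta/2$.

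For the first claim, fix a message probe $Z$, and let $a$ be the message drawn at one of agent $i$'s steps. Since $r\le1$ and $e^x\le1+x+x^2$ for $x\le1$, conditionally on the past,
$$\mathbb Ee^{rZ_i(a)}\le\exp\big(r\,\mathbb EZ_i(a)+r^2\,\mathbb EZ_i(a)^2\big).$$
The conditional laws of agent $i$'s $N$ messages average to $q_i$, and the messages themselves have empirical distribution $q_i'$. Apply Markov's inequality to the resulting supermartingale and take a union bound over the probes. With probability $1-\delta/2$, every message probe satisfies
$$\sum_i\big(\mathbb E_{q_i'}Z_i-\mathbb E_{q_i}Z_i\big)\le r\sum_i\mathbb E_{q_i}Z_i^2+\frac{CnB+\ln(2/\delta)}{rN}\le r\sum_i\mathbb E_{q_i}Z_i^2+Cr.\tag{5}$$

Fix $f\in\mathcal F$. For $x\in[0,1)$, let $q_i^x=(1-x)q_i+xq_i'$. Average (5) over the probes $\pm X^{f,y,y'}$ with $y,y'\sim q^x$. The left side becomes $\pm\frac d{dx}f(q^x)$. Since $q_i\le q_i^x/(1-x)$, Lemma 3.3 gives
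$$\Big|\frac d{dx}f(q^x)\Big|\le\frac r{1-x}+Cr.$$
Integrate over $[0,1-1/N]$. On the remaining interval, $f(q^x)$ changes by at most $n/N\le r$. Hence $|f(q')-f(q)|\le r\ln N+Cr\le CJr$. ∎

## C Proof of the lower bound (Section 3.2)

**The mechanism.** Let $k=\lfloor b/2\rfloor$ and $K=(n-1)k$. By the Gilbert–Varshamov bound, there is a code $\mathcal K\subseteq\{0,1\}^k$ with relative distance at least $1/4$ and $|\mathcal K|\ge2^{k/6}$. For a large enough constant in the theorem, $|\mathcal K|\ge100K^2$, and the following messages fit in $b$ bits.

- Each agent $j\ge2$ has a type in $[k]$ and sends $(\ell_j,\rho_j)\in[k]\times\{0,1\}^k$. Her utility is $1$ if $\ell_j$ equals her type, and $0$ otherwise.
- Agent 1 has a type $(j,c,h)$, where $j\in\{2,\dots,n\}$, $c\in[k]$, and $h:\mathcal K\to\{0,1\}$. She sends $(j',c',y,x)$, where $j'$ and $c'$ range over the same sets as $j$ and $c$, $y\in\mathcal K$, and $x\in\{0,1\}$. Her utility is $1$ if $(j',c')=(j,c)$ and $x=h(y)$, and $0$ otherwise.

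The objective is
$$w=\tfrac{10}{11}\,\mathbf 1\{\rho_{j'}[c']=y[\ell_{j'}]\}+\tfrac1{11}\,x.$$
Every type can secure utility $1$, so an agent's regret is the probability that her utility is $0$.

**The priors.** Under the null prior $D^0$, all types are uniform. Let $\beta=24\epsilon<1/2$. For an array $\zeta=(\zeta_{jc})\in\mathcal K^K$, the prior $D^\zeta$ is the same, except that given $(j,c)$, the bit $h(\zeta_{jc})$ equals $1$ with probability $1/2+\beta$.

**The objective under $D^\zeta$.** Let agent $j\ge2$ with type $\ell$ send $(\ell,(\zeta_{jc}[\ell])_{c\in[k]})$. Let agent 1 send $(j,c,\zeta_{jc},h(\zeta_{jc}))$. Everyone has utility $1$, so this is an exact equilibrium. Hence
$$W_0^+(D^\zeta)\ge\frac{21}{22}+\frac{24\epsilon}{11}.$$

**The objective under $D^0$.** Fix an $\epsilon$-equilibrium. Let $\alpha_{jc}(y)=\Pr[\rho_j[c]=y[\ell_j]]$, and let $y^*_{jc}$ maximize $\alpha_{jc}$ over $\mathcal K$.

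The distribution of $\ell_j$ is within total variation distance $\epsilon$ of uniform. Distinct codewords therefore differ at position $\ell_j$ with probability at least $1/4-\epsilon\ge1/5$. So $\alpha_{jc}(y)+\alpha_{jc}(y^*_{jc})\le9/5$ for every $y\ne y^*_{jc}$, which gives $\alpha_{jc}(y)\le9/10$.

Given agent 1's message, the expected objective is thus at most
$$\tfrac{10}{11}+\tfrac1{11}\,\mathbf 1\{y=y^*_{j'c'},\ x=1\}.$$
Whenever her utility is $1$, the indicator is at most $h(y^*_{jc})$. This has mean $1/2$, because $y^*_{jc}$ depends only on agent $j$'s strategy. Her utility is $0$ with probability at most $\epsilon$, so
$$W^+_\epsilon(D^0)\le\frac{21}{22}+\frac\epsilon{11}.$$

A correct estimate is therefore at most $21/22+12\epsilon/11$ under $D^0$, and at least $21/22+13\epsilon/11$ under every $D^\zeta$.

**Indistinguishability.** Let $Q_0$ be the law of the sample under $D^0$. Let $Q_1$ be its law under $D^\zeta$ for a uniformly random $\zeta$. A correct algorithm requires $Q_0$ and $Q_1$ to have total variation distance at least $1/3$.

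The likelihood ratio of one type profile under $D^\zeta$ is $1+2\beta(2h(\zeta_{jc})-1)$. Let $Y$ count the positions where two independent uniform arrays agree, so $Y\sim\mathrm{Bin}(K,1/|\mathcal K|)$. Then
$$1+\chi^2(Q_1\|Q_0)=\mathbb E\Big(1+\frac{4\beta^2Y}K\Big)^N\le\exp\Big(\frac K{|\mathcal K|}\,e^{4\beta^2N/K}\Big).$$
If $N\le K\ln|\mathcal K|/(8\beta^2)$, the right side is at most $\exp(K/\sqrt{|\mathcal K|})\le e^{0.1}$. The total variation distance is then at most $\frac12\sqrt{e^{0.1}-1}<1/3$.

A correct algorithm must therefore have
$$N>\frac{K\ln|\mathcal K|}{8\beta^2}=\Omega\Big(\frac{nb^2}{\epsilon^2}\Big).\qquad\blacksquare$$
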